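\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bk}{\backslash}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\zbar}{\bar{z}}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\tors}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MF}{M^{\mathrm{F}}}
\newcommand{\fp}{\mathrm{f.p.}\!\int}

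\begin{document}

\title[Torsion and holomorphic factorization]
{Reidemeister torsion and holomorphic factorization of determinants
of Laplacians for convex cocompact Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be any non-elementary, torsion-free, convex cocompact Kleinian
group with ordinary set $\Omega\neq\emptyset$, let $\chi$ be a unitary
representation of $\Gamma$ of rank $\nu$, and let $n\geq2$. The Reidemeister
torsion of $\Gamma\bk\HH^{3}$ selects a natural class of bases for the
$\chi$-twisted holomorphic $n$-differentials on $X=\Gamma\bk\Omega$. We prove
that their Gram matrix $N_{n}$ satisfies
\[
\frac{{\det}'\Delta_{n,\chi}}{\det N_{n}}
=c_{n}^{\nu(g-1)}\exp\Bigl\{\nu\,\frac{6n^{2}-6n+1}{3\pi}\,V\Bigr\}
\,|F(n,\chi)|^{2}.
\]
Here $V$ is the renormalized volume, $2-2g$ is the Euler characteristic of
$X$, $F(n,\chi)$ is a product over the primitive conjugacy classes of
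$\Gamma$, and $c_{n}$ is an explicit constant depending on $n$ alone. Formulas
of this type were known for trivial $\chi$ when $\Gamma$ is a Schottky group
(McIntyre and Takhtajan) or a quasi-Fuchsian group (McIntyre and Teo).
\end{abstract}

\maketitle

%----------------------------------------
\section{Introduction}
%----------------------------------------

Let $q=e^{2\pi i\tau}$ with $\im\tau>0$, and give the elliptic curve
$\C^{*}/q^{\mathbb{Z}}$ the flat metric of area $1$. Kronecker's two limit
formulas evaluate the determinants of its Laplacians \cite{RS}. The first
concerns functions:
\[
\frac{{\det}'\Delta_{0}}{\im\tau}
=4|q|^{1/6}\Bigl|\prod_{m=1}^{\infty}(1-q^{m})^{2}\Bigr|^{2}.
\]
The second concerns flat line bundles. For the character $\chi$ of
$q^{\mathbb{Z}}$ with $\chi(q)=x$, $|x|=1$, $x\neq1$, it gives
\begin{equation}\label{kronecker}
\det\Delta_{0,\chi}=|q|^{1/6}\,|1-x|^{2}\,
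\Bigl|\prod_{m=1}^{\infty}(1-xq^{m})(1-x^{-1}q^{m})\Bigr|^{2}.
\end{equation}
Each factor on the right of \eqref{kronecker} is an invariant of the solid
torus $q^{\mathbb{Z}}\bk\HH^{3}$ bounded by the curve. The first is
$e^{V/3\pi}$, where $V=\frac{\pi}{2}\log|q|$ is the renormalized volume. The
second is the square of the Reidemeister torsion. The third is a product over
the two orientations of the closed geodesic. We show in this paper that such a
formula holds for $n$-differentials, $n\geq2$, on the boundary of every
non-elementary convex cocompact hyperbolic $3$-manifold.

Let $\Gamma\subset\mathrm{PSL}(2,\C)$ be a non-elementary, torsion-free, convex
cocompact Kleinian group with ordinary set $\Omega\neq\emptyset$. Put
$M=\Gamma\bk\HH^{3}$ and $X=\Gamma\bk\Omega$. The compact Riemann surface $X$
may be disconnected, and we write its Euler characteristic as $2-2g$. Let
$\chi:\Gamma\to\mathrm{U}(\nu)$ be a representation, and let
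$\Delta_{n,\chi}=\delbar^{*}\delbar$ be the Laplacian of the hyperbolic metric
on sections of $\omega_{X}^{n}\otimes\chi$. For $n\geq2$ set
\begin{equation}\label{F}
F(n,\chi)=\prod_{\{\gamma\}}\prod_{m=0}^{\infty}
\det\bigl(1-\chi(\gamma)q_{\gamma}^{n+m}\bigr),
\end{equation}
the product being taken over the nontrivial primitive conjugacy classes of
$\Gamma$, with $q_{\gamma}$ the multiplier of $\gamma$. We drop $\chi$ from the
notation when it is trivial.

Zograf \cite{Z1,Z2} extended the first limit formula to Schottky groups, and
his result was carried over to $n$-differentials in \cite{MT}.

\begin{theorem}[A.~McIntyre and L.~Takhtajan]\label{MT-thm}
Let $\Gamma$ be a marked normalized Schottky group of rank $g>1$, and let
$n\geq2$. Let $N_{n}$ be the Gram matrix of the basis of
$H^{0}(X,\omega_{X}^{n})$ dual to a fixed basis of normalized Eichler cocycles.
Then
\[
\frac{{\det}'\Delta_{n}}{\det N_{n}}
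=c_{g,n}\exp\Bigl\{-\frac{6n^{2}-6n+1}{12\pi}S\Bigr\}\,|P\,F(n)|^{2},
\]
where $S$ is the classical Liouville action, $c_{g,n}$ is a constant, and $P$ is
an elementary function of the multipliers of the first two generators.
\end{theorem}

The exact form of $P$ is discussed in Remark \ref{monomial}. Up to an additive
constant depending on $g$, one has $S=-4V$, where $V$ is the renormalized volume
of $M$ \cite{TT,KS}. Ichikawa \cite{Ich} determined $c_{g,n}$ by means of the
arithmetic Riemann--Roch theorem. McIntyre and Teo \cite{MTeo} proved a
counterpart of Theorem \ref{MT-thm} for quasi-Fuchsian groups, with bases
defined by the Bers integral operator.

For closed hyperbolic $3$-manifolds, M\"uller \cite{Mu}, building on work of
Fried \cite{Fr} and Wotzke, related the Reidemeister torsions of the symmetric
powers of the holonomy to the volume and the length spectrum. Park
\cite{P1,P2}, guided by Theorem \ref{MT-thm}, obtained identities between
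complex torsion, complex volume and $F(n)$ for manifolds of finite volume. In
\cite{P1} he proposed the convex cocompact case as a further problem.

Two things are needed to go beyond handlebodies and products of a surface with
an interval.

The first is a choice of basis. Let $\Pi$ be the space of polynomials of degree
at most $2n-2$, and let $E$ be the flat bundle on $M$ with fibre
$\Pi\otimes\bar\chi$. Its cohomology is concentrated in degree one, and
$H^{1}(M,E)$ is dual to $H^{0}(X,\omega_{X}^{n}\otimes\chi)$. We call a basis of
the latter space \emph{natural} if the dual basis of $H^{1}(M,E)$ has
Reidemeister torsion $1$. All natural bases have the same Gram determinant.

The second is a method which detects the constant. The proofs in
\cite{MT,MTeo} differentiate along the deformation space of $\Gamma$. For
general $\Gamma$ this would leave one unknown constant for each topological type
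of $M$. We do not deform $\Gamma$. We apply the Cheeger--M\"uller theorem to
large compact pieces of $M$ and of the Fuchsian manifold $X\times\R$, and
compare the two.

The comparison naturally produces the Selberg zeta value $Z(n,\chi)$ of $X$. This
is the product \eqref{F} formed with the Fuchsian groups uniformizing the
components $X_{i}$ of $X$, where $\chi$ is pulled back by
$\pi_{1}(X_{i})\to\Gamma$. The Selberg trace formula gives
\begin{equation}\label{DP}
{\det}'\Delta_{n,\chi}=C_{n}^{\nu(g-1)}Z(n,\chi),
\end{equation}
where $C_{n}$ is the explicit constant of D'Hoker--Phong and Sarnak
\cite{DP,Sa}; see Section \ref{groups}. Our result is the following.

\begin{theorem}\label{main}
Let $\Gamma$ be a non-elementary, torsion-free, convex cocompact Kleinian group
with $\Omega\neq\emptyset$, let $\chi:\Gamma\to\mathrm{U}(\nu)$ be a
representation, and let $n\geq2$ be an integer. Let $V$ be the renormalized
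volume \eqref{V} of $M$, and let $N_{n}$ be the Gram matrix of a natural basis
of $H^{0}(X,\omega_{X}^{n}\otimes\chi)$, as defined in Section \ref{basis}. Then
\begin{equation}\label{main-formula}
\frac{Z(n,\chi)}{\det N_{n}}
=\kappa_{n}^{\nu(g-1)}
\exp\Bigl\{\nu\,\frac{6n^{2}-6n+1}{3\pi}\,V\Bigr\}\,|F(n,\chi)|^{2},
\end{equation}
where
\[
\kappa_{n}=2^{(2n-1)(2n-3)}\prod_{m=0}^{2n-2}\binom{2n-2}{m}^{-1}.
\]
By \eqref{DP}, the same formula holds with ${\det}'\Delta_{n,\chi}$ in place of
$Z(n,\chi)$ and $c_{n}=C_{n}\kappa_{n}$ in place of $\kappa_{n}$.
\end{theorem}

For an arbitrary basis, the right side of \eqref{main-formula} acquires the
square of the torsion as a factor, as in \eqref{kronecker}. For Schottky groups
and trivial $\chi$ this recovers Theorem \ref{MT-thm} and identifies $|P|$ with
the torsion of the handlebody. For nontrivial $\chi$, Theorem \ref{main} is a
higher genus analogue of the second limit formula; an extension of this kind for
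Schottky groups was announced in \cite{MT}. The function $F(n,\chi)$ is
holomorphic on the deformation space of $\Gamma$, since the multipliers are.

The theorem applies, for example, to every compact orientable hyperbolic
$3$-manifold with totally geodesic boundary, and then $V$ is the ordinary
volume. It also extends M\"uller's asymptotic formula \cite{Mu} to infinite
volume. Indeed, if $\ell$ is the least length of a closed geodesic in $M$ or in
$X$, then \eqref{F} and \eqref{main-formula} give, as $n\to\infty$,
\[
\frac{1}{\nu}\log\det N_{n}+(g-1)\log\kappa_{n}
=-\frac{6n^{2}-6n+1}{3\pi}\,V+O(e^{-n\ell}).
\]
We do not treat $n=1$, or groups with parabolic or elliptic elements.

The idea of truncating and applying the theorem of Br\"uning and Ma \cite{BM}
was used for cusps by Pfaff \cite{Pf} and Raimbault \cite{Ra}; see also
\cite{LS,MR}. In our case the boundary at distance $R$ has area of order
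$e^{2R}$, and there is no uniform spectral gap in degree zero. Most of the work
consists in showing that the boundary contribution nevertheless agrees with the
Fuchsian one up to $o(1)$. The interior contribution is found by the computation
of \cite{Fr,Mu}, and we claim no novelty for that step. It may overlap with the
recent preprint \cite{Lee} on the regularized analytic torsion of complete convex
cocompact manifolds, of which we have seen only excerpts.

Section \ref{basics} fixes notation and states the known results that we use.
Section \ref{spectrum} contains the spectral estimates for truncated manifolds.
In Section \ref{basis} we construct the natural basis and compute the torsion
for Fuchsian and Schottky groups. Theorem \ref{main} is proved in Section
\ref{proof}.

%----------------------------------------
\section{Basic facts and notation}\label{basics}
%----------------------------------------

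Throughout, $j=n-1\geq1$ and $d=\nu(2n-1)(g-1)$. The letters $c$ and $C$ denote
positive constants which may depend on $\Gamma$, $\chi$ and $n$, but not on the
large parameter $R$ introduced in Section \ref{spectrum}.

\subsection{Kleinian groups and $n$-differentials}\label{groups}
Convex cocompactness means that $\overline{M}=\Gamma\bk(\HH^{3}\cup\Omega)$ is a
compact manifold with boundary $X$. Its Euler characteristic is $1-g$. Every
$\gamma\neq1$ in $\Gamma$ is conjugate to $z\mapsto q_{\gamma}z$, where
$q_{\gamma}=q_{\gamma^{-1}}=e^{-\ell_{\gamma}+i\theta_{\gamma}}$ and
$\ell_{\gamma}\geq c$. The exponent of convergence of $\Gamma$ is less than $2$
\cite{Su}. Hence $\sum|q_{\gamma}|^{2}$, taken over the nontrivial conjugacy
classes, is finite, and \eqref{F} converges absolutely. Pairing $\gamma$ with
$\gamma^{-1}$ shows that $Z(n,\chi)>0$.

Let $\Gamma_{i}\subset\mathrm{PSL}(2,\R)$ uniformize $X_{i}$, and put
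\[
\MF=\bigsqcup_{i}\Gamma_{i}\bk\HH^{3}\simeq X\times\R,
\]
with the pulled back representation $\chi$. All our constructions extend to
finite disjoint unions, so they apply to $\MF$. The boundary of $\MF$ is
$X\sqcup\overline{X}$. Passing from $M$ to $\MF$ therefore doubles $g-1$ and
$d$, and it replaces $F(n,\chi)$ by $Z(n,\chi)$.

Let $\rho|\ud z|^{2}$ be the metric of curvature $-1$ on $X$, and let
$\ud^{2}z=\frac{i}{2}\ud z\wedge\ud\zbar$. The norms of an $n$-differential $\vp$
and of a $(1-n,1)$-differential $\mu$ are given by
\[
\|\vp\|^{2}=\iint_{X}|\vp|^{2}\rho^{-j}\,\ud^{2}z,\qquad
\|\mu\|^{2}=\iint_{X}|\mu|^{2}\rho^{j}\,\ud^{2}z .
\]

Formula \eqref{DP} is proved in \cite{DP,Sa} for trivial $\chi$, and the twist
changes nothing in the proof. Namely, the nonzero spectrum of $4\Delta_{n,\chi}$
consists of the spectrum of the $\chi$-twisted Laplace--Beltrami operator shifted
by $n(n-1)$, and of the numbers $n(n-1)-k(k-1)$, $1\leq k<n$, with multiplicities
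$\nu(2k-1)(g-1)$. In the trace formula \cite{He}, the identity term is multiplied
by $\nu$ and the term of $\gamma$ by $\tr\chi(\gamma)$. We do not use \eqref{DP}
in proving \eqref{main-formula}.

\subsection{The flat bundle $E$}\label{bundle}
We follow \cite{MM,Mu}. The group $\mathrm{SL}(2,\C)$ acts from the right on the
space $\Pi$ of polynomials $f(w)$ of degree at most $2j$ by
$A_{*}f=f\circ A\cdot(A')^{-j}$. Let
\[
E=\Gamma\bk\bigl(\HH^{3}\times(\Pi\otimes\C^{\nu})\bigr),
\]
where $\gamma$ acts on the fibre by $(\gamma^{-1})_{*}\otimes\bar\chi(\gamma)$.
This flat bundle extends to $\overline{M}$. Give $\Pi$ the
$\mathrm{SU}(2)$-invariant inner product for which
$1\wedge w\wedge\dots\wedge w^{2j}$ has norm $1$; the monomials are orthogonal.
At the point $A\cdot o$ of $\HH^{3}=\mathrm{SL}(2,\C)/\mathrm{SU}(2)$, give $f$
the norm $\|A_{*}f\|$. This defines a Hermitian metric on $E$ which is flat on
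$\det E$. The symmetric bilinear form
\begin{equation}\label{B}
B(w^{k},w^{l})=(-1)^{k}\binom{2j}{k}^{-1}\delta_{k+l,2j}
\end{equation}
on $\Pi$ is invariant and satisfies $B(f,(w-z)^{2j})=f(z)$. It shows that $E^{*}$
is a bundle of the same kind, with $\chi$ and $\bar\chi$ interchanged.

The flat connection is $\nabla=D+\Theta$, where $D$ is unitary and
$\Theta=\sum_{i=1}^{3}e^{i}J_{i}$ is $D$-parallel. Here $e^{i}$ is an orthonormal
coframe and the $J_{i}$ are the Hermitian spin matrices of spin $j$. We write
$\ud$ for the exterior derivative defined by $\nabla$, and
$\Box_{p}=\ud\ud^{*}+\ud^{*}\ud$ on $E$-valued $p$-forms. For compactly supported
forms, the Matsushima--Murakami formula gives
\begin{equation}\label{gap}
\|\ud\alpha\|^{2}+\|\ud^{*}\alpha\|^{2}
\geq\|\Theta\alpha\|^{2}+\|\Theta^{*}\alpha\|^{2}\geq\|\alpha\|^{2}.
\end{equation}
The last step holds because exterior multiplication by $\Theta$ has the singular
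value $\sqrt{j(j+1)}$ from degree $0$ to $1$ and from degree $2$ to $3$, and the
singular values $j$, $1$, $j+1$ from degree $1$ to $2$. Since $M$ is complete,
every closed $L^{2}$ form $\beta$ on $M$ therefore has a primitive of norm at
most $\|\beta\|$. For sections we have the pointwise identity
\begin{equation}\label{zero-forms}
|\nabla u|^{2}=|Du|^{2}+j(j+1)|u|^{2}
+\operatorname{div}\sum_{i}\langle J_{i}u,u\rangle e_{i}.
\end{equation}
In particular,
\begin{equation}\label{gap0}
\|\nabla u\|^{2}\geq2\|u\|^{2}\qquad\text{for compactly supported }u.
\end{equation}

Let $\widetilde{K}_{p}$ be the heat kernel of $\Box_{p}$ on $\HH^{3}$ for
$\nu=1$. Let $m_{p}(k)$ be the multiplicity of the character $e^{ik\theta}$ of
$\mathrm{SO}(2)$ in $\Lambda^{p}\C^{3}\otimes\Pi$, and put
$\sigma_{k}=n^{2}+j^{2}-k^{2}$. By Kuga's lemma, $\Box_{p}$ acts on the principal
series with parameters $(k,\lambda)$ as $\lambda^{2}+\sigma_{k}$. The Plancherel
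formula and the formula for loxodromic orbital integrals (see \cite{Fr,Mu}) then
read
\begin{equation}\label{identity-term}
\tr\widetilde{K}_{p}(t,x,x)
=(4\pi t)^{-3/2}\sum_{k}m_{p}(k)(1+2k^{2}t)e^{-\sigma_{k}t}
\end{equation}
and, for $\gamma=\gamma_{0}^{m}$ with $m\geq1$,
\begin{multline}\label{orbital}
\int_{\langle\gamma_{0}\rangle\bk\HH^{3}}
\tr\bigl(\widetilde{K}_{p}(t,x,\gamma x)\gamma\bigr)\,\ud v\\
=\frac{\ell_{\gamma}}{m}\,\frac{|q_{\gamma}|}{|1-q_{\gamma}|^{2}}\,
\frac{e^{-\ell_{\gamma}^{2}/4t}}{\sqrt{4\pi t}}
\sum_{k}m_{p}(k)e^{ik\theta_{\gamma}-\sigma_{k}t}.
\end{multline}

\subsection{The ends of $M$ and the renormalized volume}\label{ends}
See \cite{Ep,KS}. For $z\in\Omega$ and $r\in\R$, put $h=2e^{-r}\rho(z)^{-1/2}$
and
\[
G(z,r)=\begin{pmatrix}1&z\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\frac12(\log\rho)_{z}&1\end{pmatrix}
\begin{pmatrix}h^{1/2}&0\\0&h^{-1/2}\end{pmatrix}.
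\]
Up to a rotation about $0$, this is the unique M\"obius map sending $0$ to $z$
for which the pull-back of $\rho$ has value $4e^{-2r}$ and gradient zero at $0$.
So the Epstein map $(z,r)\mapsto G(z,r)\cdot o$ is $\Gamma$-equivariant. For
large $a$ it identifies $X\times[a,\infty)$ with the complement of a relatively
compact open subset of $M$, on which we set $r=a$. The function $r$ differs from
the distance to the convex core by a bounded amount.

On the ends, the map $f\mapsto G_{*}f$ identifies $E$ with the Hermitian bundle
$\bigoplus_{k=-j}^{j}\omega_{X}^{k}\otimes\bar\chi$. The component $u_{k}$ of a
section is its $w^{j+k}$ term. Put
\[
J=w\del_{w}-j,\quad J_{-}=-\del_{w},\quad J_{+}=w^{2}\del_{w}-2jw,\quad
\vartheta=(\log\rho)_{zz}-\tfrac12(\log\rho)_{z}^{2}.
\]
Then $\vartheta$ is a holomorphic quadratic differential on $X$, and it vanishes
for Fuchsian groups. Computing $G^{-1}\ud G$ and using
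$(\log\rho)_{z\zbar}=\rho/2$, we find the Riemannian metric and the connection:
\begin{gather}
\ud r^{2}+|\eta|^{2},\qquad
\eta=\rho^{1/2}\cosh r\,\ud z+e^{-r}\rho^{-1/2}\bar\vartheta\,\ud\zbar,
\label{metric}\\
\nabla=D_{0}+J\,\ud r+\tfrac12e^{r}\rho^{1/2}J_{-}\,\ud z
+e^{-r}J_{+}\bigl(\tfrac12\rho^{1/2}\ud\zbar+\rho^{-1/2}\vartheta\,\ud z\bigr).
\label{connection}
\end{gather}
Here $D_{0}$ is the unitary connection pulled back from $X$, with connection form
$\frac12J(\delbar-\del)\log\rho$. We take $a$ so large that
$e^{-a}|\vartheta|/\rho\leq\frac12\cosh a$, and we use the same $a$ for $\MF$.
Measured in the metric \eqref{metric}, the terms containing $\vartheta$ are
$O(e^{-2r})$ together with all their derivatives.

The volume form is
$(\cosh^{2}r-e^{-2r}|\vartheta|^{2}\rho^{-2})\rho\,\ud^{2}z\,\ud r$, so the limit
\begin{equation}\label{V}
V=\lim_{R\to\infty}
\Bigl(\vol\{r\leq R\}-4\pi(g-1)\int_{0}^{R}\cosh^{2}r\,\ud r\Bigr)
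\end{equation}
exists. It is the \emph{renormalized volume}, normalized to vanish for $\MF$.

\subsection{Reidemeister torsion and analytic torsion}
We shall see that $H^{p}(M,E)=0$ for $p\neq1$ and that $\dim H^{1}(M,E)=d$. Let
$\xi=(\xi_{1},\dots,\xi_{d})$ be a basis of $H^{1}(M,E)$. Triangulate
$\overline{M}$. The monomials in $\Pi$ and the standard basis of $\C^{\nu}$ give
a basis $\mathbf{c}_{p}$ of the $E$-valued $p$-cochains. Choose cochains
$\mathbf{b}_{p}$ such that $\delta\mathbf{b}_{p}$ is a basis of the
$(p+1)$-coboundaries. Let $\mathbf{h}_{1}$ be cocycles representing $\xi$, and
let $\mathbf{h}_{p}$ be empty for $p\neq1$. The \emph{Reidemeister torsion} is
\[
\tors(\xi)=\prod_{p=0}^{3}
\bigl|\det(\delta\mathbf{b}_{p-1},\mathbf{h}_{p},\mathbf{b}_{p}\,/\,
\mathbf{c}_{p})\bigr|^{(-1)^{p+1}}.
\]
It is independent of the choices and invariant under simple homotopy equivalence
\cite{Mi2}. A change of basis with matrix $A$ multiplies it by $|\det A|$.

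Give $\overline{M}$ a Riemannian metric, and give $E$ a Hermitian metric inducing
the above flat metric on $\det E$. Assume that both are products near the
boundary. Impose absolute boundary conditions and put
$\LL=\sum_{p}(-1)^{p+1}p\log{\det}'\Box_{p}$. In this situation the
Cheeger--M\"uller theorem for manifolds with boundary, due to Br\"uning and Ma
\cite{BM}, states that
\begin{equation}\label{CM}
e^{\LL}\det\bigl(\langle\xi_{k},\xi_{l}\rangle\bigr)=2^{-d}\,\tors(\xi)^{2},
\end{equation}
where the inner product is that of the harmonic representatives. The exponent
$-d$ is half the rank of $E$ times the Euler characteristic of the boundary; we
use only that it is a universal multiple of $d$. Since
$\sum_{p}(-1)^{p}\log{\det}'\Box_{p}=0$, we can write $\LL$ in terms of
invertible operators:
\begin{equation}\label{L}
\LL=\log\det\Box_{0}-\log\det\Box_{2}+2\log\det\Box_{3}.
\end{equation}

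\subsection{Heat kernels}\label{heat}
Consider nonnegative self-adjoint operators of Laplace type on Riemannian
$3$-manifolds. We call a family of them \emph{uniform} if every point has a chart
and a unitary frame, covering a ball of fixed radius, in which the metric is
uniformly positive and all coefficients are uniformly bounded with all their
derivatives. The following standard facts hold with uniform constants, each of
which depends on finitely many of these bounds.

\begin{itemize}
\item[\textbf{HK1.}] On a compact manifold, with Dirichlet conditions if there is
a boundary, an orthonormal eigenbasis satisfies
\[
\sum_{k}e^{-\lambda_{k}}\bigl(|u_{k}(x)|^{2}+|Du_{k}(x)|^{2}\bigr)\leq C,
\]
where $Du_{k}$ is the full covariant derivative.
\item[\textbf{HK2.}] If two operators agree on the $L$-neighbourhood of
$\{x,y\}$, where $L\geq2$, then their heat kernels at $(t,x,y)$ differ by at most
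$Ce^{-L^{2}/Ct}$ for all $t>0$.
\item[\textbf{HK3.}] Suppose that the manifold is complete and that the operator
depends on finitely many parameters $s$, the $s$-derivatives of the coefficients
obeying the same bounds. Then for a fixed large $N$,
\[
K_{s}(t,x,y)=\frac{e^{-\operatorname{dist}_{s}(x,y)^{2}/4t}}{(4\pi t)^{3/2}}
\sum_{i=0}^{N}t^{i}\Phi_{i}(s,x,y)+\mathcal{R}_{s}(t,x,y).
\]
The $\Phi_{i}$ are supported near the diagonal and bounded with their
derivatives, and $|\del_{s}^{\alpha}\mathcal{R}_{s}|\leq Cte^{Ct}$ for
$|\alpha|\leq2$ and $t>0$.
\end{itemize}

Property \textbf{HK1} follows from local elliptic estimates and the Sobolev
inequality. Property \textbf{HK2} follows from finite propagation speed
\cite{CGT,LS}. Property \textbf{HK3} is the parametrix construction of
\cite[Chapter 2]{BGV}: the error of the parametrix is supported near the
diagonal, so the $k$-th term of the Volterra series and its first two
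$s$-derivatives are bounded by $C^{k}t^{k}e^{t}/k!$ for $k\geq1$.

For a function with an expansion in powers of $t^{1/2}$ at $t=0$, we write
\[
\fp_{0}^{T}f(t)\frac{\ud t}{t}
=\frac{\del}{\del s}\Big|_{s=0}\frac{1}{\Gamma(s)}\int_{0}^{T}f(t)t^{s-1}\ud t .
\]
If $\Box$ has positive eigenvalues $\lambda_{k}$, then for every $T>0$,
\begin{equation}\label{split}
-\log\det\Box=\fp_{0}^{T}\Tr e^{-t\Box}\,\frac{\ud t}{t}
+\sum_{k}\mathcal{E}(T\lambda_{k}),\qquad
\mathcal{E}(x)=\int_{x}^{\infty}e^{-t}\frac{\ud t}{t}.
\end{equation}

%----------------------------------------
\section{Truncated manifolds and the spectrum of $\Box_{p}$}\label{spectrum}
%----------------------------------------

Fix a smooth nondecreasing function $\upsilon$ such that $\upsilon(x)=x$ for
$x\leq0$ and $\upsilon$ is constant for $x\geq1$. For large $R$ put
$\hat r=R+\upsilon(r-R)$ and $M_{R}=\{r\leq R+2\}$. We modify the metrics on
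$M_{R}$ by using at $(z,r)$ the form $\eta$ and the Hermitian metric that belong
to $(z,\hat r)$. Thus $r$ is replaced by $\hat r$ in $\eta$ and in
\eqref{connection}, while the term $\ud r^{2}$ is kept.

The new metrics equal the old ones for $r\leq R$, are uniformly equivalent to
them everywhere, and are products near the boundary. We impose absolute boundary
conditions. This amounts to taking the forms on the double of $M_{R}$ which are
invariant under the reflection. The doubles form a uniform family.

For $0\leq s\leq1$, let $Y_{R}(s)$ be $X\times[a,R+2]$ with the same formulas,
but with $s\vartheta$ in place of $\vartheta$. We impose Dirichlet conditions at
$r=a$ and absolute conditions at $r=R+2$. Then $Y_{R}(1)\subset M_{R}$, while the
\emph{model} $Y_{R}(0)$ is a part of $\MF_{R}$ and depends only on $(X,\chi)$.
For given $p$, we denote the eigenvalues of $\Box_{p}$ on $M_{R}$ by
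$\lambda_{1}\leq\lambda_{2}\leq\cdots$, and those on the model by
$\lambda_{1}'\leq\lambda_{2}'\leq\cdots$.

\begin{lemma}\label{gap23}
For $p=2$ and $p=3$ we have $\lambda_{1}\geq c$.
\end{lemma}

\begin{proof}
Absolute conditions correspond to the complex of $L^{2}$ forms with the maximal
domain of $\ud$. By the Hodge decomposition, it suffices to show that every closed
$L^{2}$ form $\beta$ of degree $2$ or $3$ on $M_{R}$ has a primitive of norm at
most $C\|\beta\|$. For this we may use the unmodified metrics. By \eqref{gap}, it
is enough to extend $\beta$ to a closed form on $M$ of norm at most $C\|\beta\|$.
In degree $3$ we extend by zero.

In degree $2$, let $U=\{r\geq R+2\}$, and let $u$ be a smooth section of $E^{*}$
over $U$ with bounded support. The area form of the level surfaces increases with
$r$, so
\[
j\int_{\del U}|u|^{2}\leq2j\|u\|\,\|Du\|\leq\|Du\|^{2}+j^{2}\|u\|^{2}.
\]
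Integrating \eqref{zero-forms} over $U$ and using $|J_{i}|\leq j$, we get
$\|\nabla u\|^{2}\geq j\|u\|^{2}$. By the Riesz theorem, for every $E$-valued
$L^{2}$ form $\zeta$ of degree $3$ on $U$ there is a $2$-form $\alpha$ on $U$
such that $\|\alpha\|\leq\|\zeta\|$ and
\[
\int_{U}\alpha\wedge\nabla u=-\int_{U}\zeta\,u\qquad\text{for all such }u.
\]
Since $u$ is unrestricted on $\del U$, the extensions by zero satisfy
$\ud\alpha=\zeta$ on all of $M$.

Now extend $\beta$ to $\{r<R+3\}$ by reflection in $r=R+2$, using the flat
trivialization of $E$ along the $r$-lines. The result $\tilde\beta$ is closed and
has norm at most $C\|\beta\|$. Let $\psi(r)$ be a cutoff equal to $1$ for
$r\leq R+2$ and to $0$ near $R+3$, and take
$\zeta=\ud\psi\wedge\tilde\beta$. Then $\psi\tilde\beta-\alpha$ is the required
extension.
\end{proof}

In the next two lemmas, the \emph{collar} is $\{R-1\leq r\leq R+2\}$, and
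$\psi(r)$ is a cutoff with bounded derivative and values in $[0,1]$, equal to $1$
for $r\leq R-1$ and to $0$ for $r\geq R$.

\begin{lemma}\label{weyl}
For $p=0$ we have
$\lambda_{k},\lambda_{k}'\geq c\min(1,ke^{-2R})$ for all $k\geq1$.
\end{lemma}

\begin{proof}
The argument is the same for $M_{R}$ and for the model. First consider a section
$u$ over one slice $X\times\{r\}$ of the collar. Take norms with respect to the
hyperbolic metric of $X$, and let $A$ be the norm of the tangential part of
$\nabla u$. We claim that
\begin{equation}\label{slice}
\|D_{0}u\|+\|u\|\leq CA .
\end{equation}
Split $D_{0}=D'+D''$ into types. The $(0,1)$ part of \eqref{connection} gives
$\|D''u\|\leq A+Ce^{-R}\|u\|$. The Bochner--Kodaira identity
\[
\|D'u_{k}\|^{2}=\|D''u_{k}\|^{2}+k\|u_{k}\|^{2}
\]
then gives $\|D'u\|\leq A+C\|u\|$. For $k=-j$ it also gives
$\|u_{-j}\|\leq A+Ce^{-R}\|u\|$. Now the $(1,0)$ part of \eqref{connection} shows
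that $\|J_{-}u\|\leq Ce^{-R}(A+\|u\|)$. The kernel of $J_{-}$ is the summand
$k=-j$, so $\|u\|\leq CA+Ce^{-R}\|u\|$. This proves \eqref{slice} for large $R$.

For a section $u$ over the whole manifold, put $v=e^{(\hat r-R)J}u$ on the
collar. This change of frame is uniformly bounded with its inverse, commutes with
the tangential part of $D_{0}$, and turns $\nabla_{\del_{r}}$ into $\del_{r}$. By
\eqref{slice},
\[
\frac{\|\nabla u\|^{2}}{\|u\|_{\mathrm{collar}}^{2}}\geq c\,
\frac{\int\bigl(\|\del_{r}v\|_{X}^{2}
+e^{-2R}(\|D_{0}v\|_{X}^{2}+\|v\|_{X}^{2})\bigr)\ud r}
{\int\|v\|_{X}^{2}\,\ud r},
\]
where the integrals are over $[R-1,R+2]$. The last fraction is the Rayleigh
quotient of $-\del_{r}^{2}+e^{-2R}(D_{0}^{*}D_{0}+1)$ with Neumann conditions. By
separation of variables and Weyl's law on $X$, the $k$-th eigenvalue of this
operator is at least $c\min(1,ke^{-2R})$. Finally, \eqref{gap0} applied to
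$\psi u$ gives
$\|u\|^{2}\leq C(\|\nabla u\|^{2}+\|u\|^{2}_{\mathrm{collar}})$, and the lemma
follows from the min-max principle.
\end{proof}

Next we show, by Agmon's method of exponential weights \cite{Ag}, that the low
eigensections are concentrated near the boundary. Put $W=e^{5(R-r)/4}$.

\begin{lemma}\label{agmon}
On $M_{R}$ or on the model, let $u$ be a linear combination of eigensections of
$\Box_{0}$ with eigenvalues at most $\frac14$. Then
$\|Wu\|+\|W\nabla u\|\leq C\|u\|$.
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $\|Wu\|$ over all such $u$ of norm $1$. The space of
these sections is invariant under $\Box_{0}$, so $\|W\Box_{0}u\|\leq m/4$. For a
real Lipschitz function $f$ we have
\begin{equation}\label{IMS}
\|\nabla(fu)\|^{2}=\re\langle f\Box_{0}u,fu\rangle+\bigl\||\ud f|\,u\bigr\|^{2}.
\end{equation}
Take $f=\psi W$, and let $u$ attain the maximum. Outside the collar, $f=W$ and
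$|\ud f|\leq\frac54W$. On the collar, $W$ and $|\ud f|$ are bounded. So
\eqref{gap0} and \eqref{IMS} give
\[
2m^{2}-C\leq2\|fu\|^{2}\leq\bigl(\tfrac14+\tfrac{25}{16}\bigr)m^{2}+C ,
\]
and hence $m\leq C$. Then \eqref{IMS} with $f=W$ bounds $\|W\nabla u\|$ for every
$u$ in the space.
\end{proof}

\begin{proposition}\label{compare}
The spectra of $M_{R}$ and of the model are related as follows.
\begin{itemize}
\item[(i)] For every $p$,
$\sum_{k}|e^{-\lambda_{k}}-e^{-\lambda_{k}'}|\leq CR$.
\item[(ii)] If $p=0$ and
$\lambda_{k}^{-}=\min(\lambda_{k},\lambda_{k}')\leq\frac14$, then
$|\lambda_{k}-\lambda_{k}'|\leq Ce^{-2R}(\lambda_{k}^{-})^{1/5}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) First compare $M_{R}$ with $Y_{R}(1)$. Extension by zero shows that each
eigenvalue of $Y_{R}(1)$ is at least the corresponding eigenvalue of $M_{R}$. So
for this pair the sum in (i) is the difference of the heat traces at $t=1$. We
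use \textbf{HK1} for $r\leq a+2$ and \textbf{HK2} for $r\geq a+2$, both on the
doubles. They bound this difference by
$C+C\int_{a}^{\infty}e^{2r-(r-a)^{2}/C}\ud r\leq C$.

Next let $s$ vary. Identify the $L^{2}$ spaces of the $Y_{R}(s)$ unitarily, by
matching the coframes $(\ud r,\eta)$ and multiplying by the square root of the
ratio of the volume forms. The quadratic forms
$Q_{s}(\alpha)=\|\ud\alpha\|^{2}+\|\ud^{*}\alpha\|^{2}$ then have a common
domain. It consists of the $H^{1}$ forms which vanish at $r=a$ and whose normal
part vanishes at $r=R+2$. The $Q_{s}$ are analytic in $s$, and by \eqref{metric}
and \eqref{connection},
\[
|\del_{s}Q_{s}(\alpha)|\leq C\int e^{-2r}\bigl(|\alpha|^{2}+|D\alpha|^{2}\bigr)\ud v.
\]
By analytic perturbation theory \cite[Chapter VII]{Ka}, there are analytic
eigenvalues $\lambda_{k}(s)$ with an orthonormal eigenbasis $\alpha_{k}(s)$, and
$\del_{s}\lambda_{k}=(\del_{s}Q_{s})(\alpha_{k})$. Now \textbf{HK1} gives
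\[
\sum_{k}\bigl|\del_{s}e^{-\lambda_{k}(s)}\bigr|\leq C\int e^{-2r}\ud v\leq CR .
\]
Integrate over $0\leq s\leq1$. Arranging two sequences monotonically does not
increase their $\ell^{1}$ distance, so (i) follows.

(ii) Suppose that $\lambda_{k}\leq\frac14$, and let $u$ be a unit vector in the
span of the first $k$ eigensections on $M_{R}$. Multiply $u$ by a fixed cutoff
equal to $0$ at $r=a$ and to $1$ for $r\geq a+1$, and regard the result as a
section $u'$ on the model. The two metrics and the two connections differ by
$O(e^{-2r})$, and $e^{-2r}\geq c$ wherever the cutoff is not $1$. Therefore, with
the left sides computed on the model,
\begin{align*}
\|u'\|^{2}&\geq1-C\int e^{-2r}|u|^{2}\ud v,\\
\|\nabla u'\|^{2}&\leq\lambda_{k}
+C\int e^{-2r}|\nabla u|\bigl(|\nabla u|+|u|\bigr)\ud v
+C\int e^{-4r}|u|^{2}\ud v.
\end{align*}
We have $e^{-2r}=e^{-2R}W^{8/5}$, $e^{-4r}\leq Ce^{-5R/2}W^{2}$ and $W\geq c$. By
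H\"older's inequality and Lemma \ref{agmon},
\[
\|W^{3/5}\nabla u\|\leq\|W\nabla u\|^{3/5}\|\nabla u\|^{2/5}
\leq C\lambda_{k}^{1/5}.
\]
So the three integrals are at most $Ce^{-2R}$, $Ce^{-2R}\lambda_{k}^{1/5}$ and
$Ce^{-5R/2}$, respectively. The third bound is absorbed by the second, because
$\lambda_{k}\geq ce^{-2R}$ by Lemma \ref{weyl}. The min-max principle gives
$\lambda_{k}'\leq\lambda_{k}+Ce^{-2R}\lambda_{k}^{1/5}$. The same argument works
with the two manifolds interchanged, which proves (ii).
\end{proof}

\begin{lemma}\label{mirror}
The model of $\MF$ has the same spectrum as the model of $M$, with all
multiplicities doubled.
\end{lemma}

\begin{proof}
The model of $\MF$ is the union of the models for $(X,\chi)$ and
$(\overline{X},\chi)$. Complex conjugation, acting on $\HH^{3}$ and on the
coefficients in $\Pi\otimes\C^{\nu}$, identifies the second of these antilinearly
with the model for $(X,\bar\chi)$. So we must show that the heat trace of the
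model does not change when $\chi$ is conjugated.

The heat kernel on $\HH^{2}\times[a,R+2]$ is invariant under
$\mathrm{PSL}(2,\R)$. Unfolding, we write the heat trace for the component $X_{i}$
as $\sum\tr\bar\chi(\gamma)\,I(\gamma)$. The sum is over the conjugacy classes of
$\Gamma_{i}$, and $I(\gamma)$ is the orbital integral of the untwisted kernel over
the quotient by the centralizer of $\gamma$. For $\gamma\neq1$, a half-turn about
a point of its axis conjugates $\gamma$ to $\gamma^{-1}$ and preserves the
centralizer. Hence $I(\gamma^{-1})=I(\gamma)$. Since
$\tr\bar\chi(\gamma^{-1})=\tr\chi(\gamma)$, the lemma follows.
\end{proof}

%----------------------------------------
\section{Natural basis for $H^{0}(X,\omega_{X}^{n}\otimes\chi)$}\label{basis}
%----------------------------------------

By Lemmas \ref{gap23} and \ref{weyl} and Hodge theory, $H^{p}(M,E)=0$ for
$p\neq1$. The Euler characteristic then gives $\dim H^{1}(M,E)=d$. By
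Riemann--Roch, $H^{0}(X,\omega_{X}^{n}\otimes\chi)$ has the same dimension.

Evaluating a polynomial at the point $z\in\Omega$ defines a surjective
holomorphic bundle map $\ev:E|_{X}\to\omega_{X}^{-j}\otimes\bar\chi$. If a closed
form $\alpha$ on $X$ represents the restriction of a class $\xi\in H^{1}(M,E)$,
then the $(0,1)$ part of $\ev\alpha$ represents a class in
$H^{1}(X,\omega_{X}^{-j}\otimes\bar\chi)$ which depends only on $\xi$. Let
$\mu_{\xi}\,\ud\zbar$ be its harmonic representative, and define
\begin{equation}\label{pairing}
(\xi,\vp)=\iint_{X}\mu_{\xi}\cdot\vp\,\ud^{2}z,\qquad
\vp\in H^{0}(X,\omega_{X}^{n}\otimes\chi).
\end{equation}

We shall use the following consequences of the definition of $G$. For a fixed
polynomial $f$, the coefficient of $w^{m}$ in $G_{*}f$ is $O(e^{(j-m)r})$, and
\begin{equation}\label{growth}
(G_{*}f)(0)=h^{-j}f(z),\qquad G_{*}\bigl((w-z)^{2j}\bigr)=h^{j}w^{2j}.
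\end{equation}

For trivial $\chi$, the vanishing above and the next lemma are known; see
\cite{Be,MP}.

\begin{lemma}\label{perfect}
The pairing \eqref{pairing} is nondegenerate.
\end{lemma}

\begin{proof}
By Serre duality and the equality of dimensions, it suffices to show that
$\mu_{\xi}=0$ implies $\xi=0$. By Bol's lemma, the sequence of sheaves
\[
0\to E|_{X}\xrightarrow{\ \ev\ }\mathcal{O}(\omega_{X}^{-j}\otimes\bar\chi)
\xrightarrow{\ \del_{z}^{2j+1}\ }\mathcal{O}(\omega_{X}^{n}\otimes\bar\chi)\to0
\]
is exact, where $E|_{X}$ stands for the flat sections. The Taylor polynomial of
degree $2j$ of a holomorphic function $f$ at $z$ has differential
$f^{(2j+1)}(z)(w-z)^{2j}\ud z/(2j)!$. So, up to a constant, the connecting
homomorphism sends $\vp$ to the class of $(w-z)^{2j}\vp(z)\,\ud z$.

If $\mu_{\xi}=0$, then $\xi$ therefore has a representative which is the
pull-back of such a form on the ends. By \eqref{growth}, the square of its norm
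on the slice at height $r$ is $O(e^{-2jr})$. So it lies in $L^{2}$, and it is
exact by \eqref{gap}.
\end{proof}

Let $\xi=(\xi_{1},\dots,\xi_{d})$ be a basis of $H^{1}(M,E)$, let
$\vp_{1},\dots,\vp_{d}$ be the dual basis with respect to \eqref{pairing}, and
put $N_{n}(\xi)=(\langle\vp_{k},\vp_{l}\rangle)$. The norms of harmonic $\mu$ and
holomorphic $\vp$ are dual to each other, so
\begin{equation}\label{dual-gram}
\det\bigl(\langle\mu_{\xi_{k}},\mu_{\xi_{l}}\rangle\bigr)=\det N_{n}(\xi)^{-1}.
\end{equation}
We call $\vp_{1},\dots,\vp_{d}$ a \emph{natural basis} if $\tors(\xi)=1$, and we
then write $N_{n}$ for its Gram matrix. For every basis $\xi$,
\begin{equation}\label{any-basis}
\det N_{n}=\tors(\xi)^{2}\det N_{n}(\xi).
\end{equation}

\begin{proposition}\label{gram}
Put $A_{R}=2\|1\|^{2}\int_{0}^{R+2}(e^{\hat r}/2)^{2j}\ud r$, where $\|1\|$ is
the norm of the constant polynomial. Then, as $R\to\infty$,
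\[
\LL(M_{R})=\log\det N_{n}-d\log(2A_{R})+o(1).
\]
\end{proposition}

\begin{proof}
For a class $\xi$, let $\|\xi\|_{R}$ be the norm of its harmonic representative
on $M_{R}$. This is the least norm of any representative. By \eqref{CM},
\eqref{dual-gram}, \eqref{any-basis} and polarization, it suffices to prove that
$\|\xi\|_{R}^{2}/A_{R}\to\|\mu_{\xi}\|^{2}$. Note that $A_{R}$ has the order of
$e^{2jR}$.

Let $\alpha$ represent $\xi$. Let $\mu_{r}\,\ud\zbar$ be the $(0,1)$ part of
$\ev\alpha$ on the slice $X\times\{r\}$. It is cohomologous to
$\mu_{\xi}\,\ud\zbar$, so $\|\mu_{r}\|\geq\|\mu_{\xi}\|$. The $L^{2}$ norm of a
$1$-form on a surface is conformally invariant, and the conformal structure of the
slice differs from that of $X$ by $O(e^{-2r})$. So \eqref{growth} gives
\[
\|\alpha\|^{2}\geq2\|1\|^{2}\int_{a}^{R+2}
\frac{(e^{\hat r}/2)^{2j}\|\mu_{r}\|^{2}}{1+Ce^{-2r}}\,\ud r
\geq A_{R}\|\mu_{\xi}\|^{2}(1-o(1)).
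\]

For the opposite inequality, we find a closed form $\alpha_{0}$ on $X$ which
represents $\xi|_{X}$ and satisfies $\ev\alpha_{0}=\mu_{\xi}\,\ud\zbar$. Since
$\ev$ is surjective, adding an exact form to any representative gives the correct
$(0,1)$ part. For a section $u$ of $\ker\ev$ we have
$\ev(\nabla u)=-\del_{w}u|_{w=z}\,\ud z$. This is a bundle map onto the $(1,0)$
forms, so adding a second exact form removes the $(1,0)$ part.

Choose a representative of $\xi$ on $M$ which equals the pull-back of
$\alpha_{0}$ on the ends. By \eqref{growth} and the estimate preceding it, the
square of its norm on $M_{R}$ is
$A_{R}\|\mu_{\xi}\|^{2}+O(Re^{(2j-2)R})$.
\end{proof}

The constant in Theorem \ref{main} comes from the Fuchsian case.

\begin{proposition}\label{fuchsian}
The Gram determinant of a natural basis for $\MF$ is $\kappa_{n}^{-2\nu(g-1)}$.
\end{proposition}

\begin{proof}
We may assume that $X$ is connected. The compactification of $\MF$ collapses onto
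$X$, so the torsion can be computed on $X$. Since the group is real, \eqref{B}
gives a flat nondegenerate Hermitian form
$H(f\otimes v,f'\otimes v')=B(f,\bar f')\langle v,v'\rangle$ on $E$, where the
bar conjugates the coefficients. In our basis of the fibre,
$|\det H|=b^{-\nu}$ with $b=\prod_{m}\binom{2j}{m}$. For a basis $\xi$ of the
$2d$-dimensional space $H^{1}(X,E)$, duality for torsion \cite{Mi1,Wi} gives
\begin{equation}\label{duality}
\tors(\xi)^{2}=|\det H|^{2-2g}\,
\Bigl|\det\Bigl(\int_{X}H(\xi_{k}\wedge\xi_{l})\Bigr)\Bigr|.
\end{equation}
Indeed, the right side does not change when $H$ is rescaled, so we may assume
that $|\det H|=1$. Then $H$ identifies the cochain complex of the dual cell
decomposition with the conjugate dual of the original complex, preserving the
volume elements. Hence $\tors(\xi)\tors(\xi^{\vee})=1$ for the Poincar\'e dual
basis $\xi^{\vee}$, and this is \eqref{duality}.

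Let $\vp_{k}$ and $\psi_{k}$, $1\leq k\leq d$, be orthonormal bases of the
holomorphic $n$-differentials on $X$ twisted by $\bar\chi$ and by $\chi$,
respectively. Take for $\xi$ the classes of the forms
\[
(w-z)^{2j}\vp_{k}(z)\,\ud z,\qquad
(w-\zbar)^{2j}\,\overline{\psi_{k}(z)}\,\ud\zbar
\]
on the upper half-plane. We have $|z-\zbar|^{2j}=2^{2j}\rho^{-j}$ and
$\ud z\wedge\ud\zbar=-2i\,\ud^{2}z$. So the matrix in \eqref{duality} is diagonal,
with entries of modulus $2^{2j+1}$. Thus $\xi$ is a basis, and
\[
\tors(\xi)^{2}=b^{2\nu(g-1)}\,2^{2d(2j+1)}.
\]

On the boundary component $X$, the forms of the first kind have $\mu=0$. Those of
the second kind have $\mu=(z-\zbar)^{2j}\bar\psi_{k}$; these are harmonic,
orthogonal and of norm $2^{2j}$. The restrictions of the classes to
$\overline{X}$ are obtained by pulling back by $z\mapsto\zbar$, so there the two
kinds exchange roles. By \eqref{dual-gram}, $\det N_{n}(\xi)=2^{-8jd}$. Now
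\eqref{any-basis} gives the value
$b^{2\nu(g-1)}2^{-2d(2j-1)}=\kappa_{n}^{-2\nu(g-1)}$.
\end{proof}

Finally we compare our basis with that of \cite{MT}. Let $\Gamma$ be a Schottky
group with free generators $L_{1},\dots,L_{g}$ and multipliers
$q_{1},\dots,q_{g}$. Normalize it so that $L_{1}w=q_{1}w$ and $1$ is the
attracting fixed point of $L_{2}$, and let $\chi$ be trivial. A class in
$H^{1}(M,E)$ is given by an Eichler cocycle, and hence by its values
$(f_{1},\dots,f_{g})\in\Pi^{g}$ on the generators. In \cite{MT} the cocycle is
normalized by $f_{1}\in\C w^{n-1}$ and $f_{2}(1)=0$.

If a closed form on $\overline{M}$ lifts to $\ud U$ on the universal cover, its
cocycle is $\gamma_{*}(U\circ\gamma)-U$. The function $\Phi=\ev U$ on $\Omega$
has the same periods $\gamma_{*}\Phi-\Phi$, and \eqref{pairing} equals
$\iint_{X}\vp\,\Phi_{\zbar}\,\ud^{2}z$. This is the pairing used in
\cite[Section 4]{MT} to define the dual basis.

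\begin{proposition}\label{schottky}
Let $\xi$ be the basis of normalized cocycles given by $w^{n-1}$ in the first
entry, by $w^{m}(w-1)$, $0\leq m\leq2n-3$, in the second, and by the monomials in
the others. Then $\tors(\xi)=|P|$, where
\[
P=q_{1}^{-n(n-1)/2}\,q_{2}^{1-n}\,(1-q_{2}^{n-1})\prod_{k=1}^{n-1}(1-q_{1}^{k})^{2}.
\]
\end{proposition}

\begin{proof}
The handlebody collapses onto a wedge of $g$ circles, whose cochain complex is
$\Pi\to\Pi^{g}$, $f\mapsto(L_{i*}f-f)_{i}$. So $\tors(\xi)$ is the modulus of the
determinant of the map
\[
f\mapsto\bigl(L_{1*}f-f\bmod\C w^{j},\ (L_{2*}f-f)(1)\bigr)
\]
in the monomial bases. We have $L_{1*}w^{m}=q_{1}^{m-j}w^{m}$ and
$(L_{2*}f)(1)=q_{2}^{-j}f(1)$. The matrix is therefore triangular, with
determinant $\pm(q_{2}^{-j}-1)\prod_{0<|k|\leq j}(q_{1}^{k}-1)=\pm P$.
\end{proof}

%----------------------------------------
\section{Proof of Theorem \ref{main}}\label{proof}
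%----------------------------------------

Apply Proposition \ref{gram} to $M$ and to $\MF$. The terms containing $A_{R}$
cancel, and Proposition \ref{fuchsian} gives
\[
\lim_{R\to\infty}\bigl(\tfrac12\LL(\MF_{R})-\LL(M_{R})\bigr)
=-\nu(g-1)\log\kappa_{n}-\log\det N_{n}.
\]
Theorem \ref{main} is therefore equivalent to
\begin{multline}\label{goal}
\lim_{R\to\infty}\bigl(\tfrac12\LL(\MF_{R})-\LL(M_{R})\bigr)\\
=\nu\,\frac{6n^{2}-6n+1}{3\pi}\,V+\log|F(n,\chi)|^{2}-\log Z(n,\chi).
\end{multline}
We compute the left side from \eqref{L} and \eqref{split}, with
\[
T=\sqrt{R},\qquad R'=\tfrac78R .
\]
Let $K_{p}$ be the heat kernel of $\Box_{p}$ on $M_{R}$. We divide the heat trace
into the integrals of $\tr K_{p}(t,x,x)$ over $r\geq R'$ and over $r\leq R'$. On
a neighbourhood of radius $R/9$, the error in \textbf{HK2} is negligible, because
\begin{equation}\label{negligible}
e^{2R}\int_{0}^{T}e^{-R^{2}/Ct}\,\frac{\ud t}{t}\to0 .
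\end{equation}

\subsection{Computation of the large time term}

\begin{proposition}\label{tail}
Let $p\in\{0,2,3\}$, and put $\Sigma(M_{R})=\sum_{k}\mathcal{E}(T\lambda_{k})$.
Then $\Sigma(M_{R})-\frac12\Sigma(\MF_{R})\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Choose $c_{0}\in(0,\frac14]$ smaller than the constants of Lemmas \ref{gap23} and
\ref{weyl} for both $M$ and $\MF$. Write
$\mathcal{E}(T\lambda)=f_{0}(\lambda)+f_{1}(\lambda)$, where
$f_{1}(\lambda)=\mathcal{E}(T\max(\lambda,c_{0}))$. By Lemma \ref{mirror}, it
suffices to show that each of the two resulting sums either vanishes for both
manifolds, or differs by $o(1)$ from the corresponding sum for the model.

We have $|f_{1}'(\lambda)|\leq c_{0}^{-1}e^{-c_{0}(T-1)}e^{-\lambda}$. By
Proposition \ref{compare}(i),
\[
\sum_{k}|f_{1}(\lambda_{k})-f_{1}(\lambda_{k}')|\leq CRe^{-c_{0}T}\to0 .
\]
The function $f_{0}$ vanishes for $\lambda\geq c_{0}$. So for $p=2,3$ we have
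$\sum_{k}f_{0}(\lambda_{k})=0$ by Lemma \ref{gap23}.

For $p=0$, only the indices with $\lambda_{k}^{-}<c_{0}$ matter. For these,
$\lambda_{k}^{-}\geq cke^{-2R}$ by Lemma \ref{weyl}. Since
$|f_{0}'(\lambda)|\leq e^{-T\lambda}/\lambda$, Proposition \ref{compare}(ii)
gives
\begin{align*}
\sum_{k}|f_{0}(\lambda_{k})-f_{0}(\lambda_{k}')|
&\leq C\sum_{k\geq1}e^{-2R}(ke^{-2R})^{-4/5}\exp(-cTke^{-2R})\\
&\leq C\int_{0}^{\infty}x^{-4/5}e^{-cTx}\ud x\leq CT^{-1/5}\to0 .
\end{align*}
The same estimates hold for $\MF$.
\end{proof}

\subsection{Computation of the boundary term}
Near the boundary, $\vartheta$ changes the geometry by $O(e^{-2R})$ on a region of
volume of order $e^{2R}$. Its effect could therefore have a nonzero limit. We show
that the part linear in $\vartheta$ vanishes by rotational symmetry.

\begin{proposition}\label{boundary}
There are numbers $\beta_{p}(R)$, depending only on $n$, $p$ and $R$, such that
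\[
\fp_{0}^{T}\int_{r\geq R'}\tr K_{p}(t,x,x)\,\ud v\,\frac{\ud t}{t}
=\nu(g-1)\beta_{p}(R)+o(1).
\]
\end{proposition}

\begin{proof}
Let $\mathbb{D}$ be the unit disc with its hyperbolic metric, and let $\iota$ be
the reflection of $\mathbb{D}\times\R$ in $r=R+2$. Choose an $\iota$-invariant
function $\check r(r)\geq\frac34R-1$, with uniformly bounded derivatives, which
equals $\hat r$ on $[\frac34R,R+2]$ and is constant for $r\leq\frac34R-1$.

Let $\phi$ be a smooth quadratic differential on $\mathbb{D}$, supported within
distance $1$ of the origin. Take $\nu=1$. Substitute $\phi$ for $\vartheta$ and
$\check r$ for $r$ in $\eta$ and in \eqref{connection}. For large $R$ this defines
a metric $\ud r^{2}+|\eta|^{2}$ and a connection on $\mathbb{D}\times\R$. The
connection need not be flat, but $\ud\ud^{*}+\ud^{*}\ud$ is still a nonnegative
operator of Laplace type on $p$-forms, and it commutes with $\iota$. Let
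$K_{\phi}$ be its heat kernel. With $x=(0,r)$, put
\[
b(\phi)=\fp_{0}^{T}\int_{R'}^{R+2}
\tr\bigl(K_{\phi}(t,x,x)+K_{\phi}(t,x,\iota x)\iota\bigr)
\,v_{\phi}(r)\,\ud r\,\frac{\ud t}{t},
\]
where $v_{\phi}=\cosh^{2}\check r-e^{-2\check r}|\phi(0)|^{2}\rho(0)^{-2}$ is the
volume density.

For $z\in X$, pull back $\vartheta$ by a universal covering of the component of
$z$ which sends $0$ to $z$. Multiply the result by a fixed radial cutoff equal to
$1$ near $0$. This gives a family $\phi_{z}$ which is bounded in $C^{\infty}$.

For a small fixed $\vep$, consider the part of the double of $M_{R}$ which lies
over the $\vep$-disc about $z$, between $r=\frac34R$ and its mirror image. There
$\Box_{p}$ agrees with $\nu$ copies of the operator defined by $\phi_{z}$.
Horizontal distances in this set are enlarged by a factor of at least
$ce^{3R/4}$. So it contains the $R/9$-neighbourhood of $\{x,\iota x\}$ whenever
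$x=(z,r)$ and $R'\leq r\leq R+2$. By \textbf{HK2} and \eqref{negligible}, the
expression in the proposition equals
\[
\nu\iint_{X}b(\phi_{z})\,\rho\,\ud^{2}z+o(1).
\]
It remains to show that $b(\phi_{z})-b(0)\to0$ uniformly in $z$; we can then take
$\beta_{p}(R)=4\pi b(0)$.

In charts of unit size, $\phi$ enters the coefficients only through
$e^{-2\check r}\phi$, and $e^{-2\check r}\leq Ce^{-3R/2}$. Let $\phi$ range over a
bounded set in $C^{\infty}$. Then the operators defined by $ce^{3R/2}s\phi$,
$|s|\leq1$, satisfy the hypotheses of \textbf{HK3} uniformly in $R$. Insert that
expansion into the definition of $b$. The diagonal terms are powers of $t$. The
reflected terms are integrals of the form
\[
t^{i-3/2}\int_{0}^{1}e^{-y^{2}/t}\,\Psi_{i}(s,y)\,\ud y,\qquad y=R+2-r,
\]
whose finite parts are controlled by the Taylor expansion of $\Psi_{i}$ in $y$.
The remainder is $O(te^{Ct})$, and the density is $O(e^{2\check r})$. All these
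bounds persist under two differentiations in $s$. Undoing the rescaling of $s$,
we obtain
\begin{equation}\label{b-bound}
|\del_{s}^{k}b(s\phi)|\leq C\exp\bigl(2R+CT-\tfrac32kR\bigr),
\qquad k=1,2,\quad|s|\leq1 .
\end{equation}

Fix $R$, and put $b_{1}(\phi)=\del_{s}b(s\phi)|_{s=0}$. This functional is real
linear, by \textbf{HK3} with two parameters. It is continuous in the $C^{\infty}$
topology by \eqref{b-bound}. Like $b$, it is invariant under the rotations of
$\mathbb{D}$ about $0$. So $b_{1}(\phi_{z})$ does not change when $\phi_{z}$ is
replaced by its average over the rotations.

Now $\phi_{z}$ is a radial function times a holomorphic differential
$\sum_{m\geq0}a_{m}\zeta^{m}\,\ud\zeta^{2}$. Rotation through the angle $\theta$
multiplies the $m$-th term by $e^{i(m+2)\theta}$. The average is therefore zero,
and $b_{1}(\phi_{z})=0$. Taylor's formula and \eqref{b-bound} give
\[
|b(\phi_{z})-b(0)|\leq Ce^{-R+C\sqrt{R}}\to0 .\qedhere
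\]
\end{proof}

\subsection{Computation of the interior term}

\begin{proposition}\label{interior}
As $R\to\infty$,
\begin{multline*}
\fp_{0}^{T}\int_{r\leq R'}
\bigl(\tr K_{0}-\tr K_{2}+2\tr K_{3}\bigr)(t,x,x)\,\ud v\,\frac{\ud t}{t}\\
=\nu\,\frac{6n^{2}-6n+1}{3\pi}\,V+\log|F(n,\chi)|^{2}+\nu(g-1)\beta(R)+o(1),
\end{multline*}
where $\beta(R)$ depends only on $n$ and $R$.
\end{proposition}

\begin{proof}
By \textbf{HK2} and \eqref{negligible}, we may replace $K_{p}$ by the heat kernel
of $M$. Its pointwise trace is
\[
\sum_{\gamma\in\Gamma}\tr\bar\chi(\gamma)\,
\tr\bigl(\widetilde{K}_{p}(t,x,\gamma x)\gamma\bigr).
\]
The number $m_{0}(k)-m_{2}(k)+2m_{3}(k)$ is the coefficient of $e^{ik\theta}$ in
\[
(2-e^{i\theta}-e^{-i\theta})\sum_{l=-j}^{j}e^{il\theta}
=2\cos j\theta-2\cos n\theta ,
\]
and we have $\sigma_{\pm j}=n^{2}$ and $\sigma_{\pm n}=j^{2}$.

By \eqref{identity-term}, the term $\gamma=1$ contributes
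$\nu\vol\{r\leq R'\}\,I(T)$, where
\[
I(T)=\fp_{0}^{T}\frac{2}{(4\pi t)^{3/2}}
\Bigl((1+2j^{2}t)e^{-n^{2}t}-(1+2n^{2}t)e^{-j^{2}t}\Bigr)\frac{\ud t}{t}.
\]
Since $\Gamma(-\frac32)=\frac43\sqrt\pi$ and $\Gamma(-\frac12)=-2\sqrt\pi$,
\[
\lim_{T\to\infty}I(T)=\frac{1}{\pi}\Bigl(\frac{n^{3}-j^{3}}{3}+n^{2}j-j^{2}n\Bigr)
=\frac{6n^{2}-6n+1}{3\pi}.
\]
By \eqref{V}, this accounts for the first and third terms in the proposition,
with $\beta(R)=4\pi I(T)\int_{0}^{R'}\cosh^{2}r\,\ud r$.

Now consider the sum over $\gamma\neq1$. The axes of these elements project into
the convex core, and $\ell_{\gamma}\geq c$. Hence the injectivity radius of $M$ at
height $r$ is at least $r-C$. Applying \textbf{HK2} to $M$ and $\HH^{3}$, we see
that the sum is $O(e^{-r^{2}/Ct})$ for $r\geq R'$. So we may extend its integral
to all of $M$, with an error $o(1)$.

The Gaussian decay of $\widetilde{K}_{p}$ allows us to unfold this integral into
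the orbital integrals \eqref{orbital}. We use the formula
\[
\int_{0}^{\infty}\frac{e^{-\ell^{2}/4t-\sigma t}}{\sqrt{4\pi t}}\,\frac{\ud t}{t}
=\frac{e^{-\ell\sqrt\sigma}}{\ell}.
\]
Let $\gamma=\gamma_{0}^{m}$ with $\gamma_{0}$ primitive, and write
$q=q_{\gamma}$, $\theta=\theta_{\gamma}$. For $T=\infty$, the class of $\gamma$
contributes $\tr\bar\chi(\gamma)$ times
\[
\frac{2}{m}\,\frac{|q|^{n+1}\cos j\theta-|q|^{n}\cos n\theta}{|1-q|^{2}}
=-\frac{2}{m}\re\frac{q^{n}}{1-q}.
\]
The integral of the absolute value is $O(|q|^{n})$, which is summable over the
classes. So we may let $T\to\infty$ term by term. The symmetry
$\gamma\mapsto\gamma^{-1}$ shows that the sum is
\[
-2\re\sum_{\{\gamma_{0}\}}\sum_{m=1}^{\infty}
\frac{\tr\chi(\gamma_{0}^{m})}{m}\,
\frac{q_{\gamma_{0}}^{mn}}{1-q_{\gamma_{0}}^{m}}=\log|F(n,\chi)|^{2}.\qedhere
\]
\end{proof}

By \eqref{L} and \eqref{split}, $-\LL(M_{R})$ is the sum of the interior term and
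of the boundary and large time terms for $p=0,2,3$, taken with the coefficients
$1,-1,2$. Subtract half of the same expression for $\MF$. The large time terms
cancel in the limit by Proposition \ref{tail}. The terms proportional to $g-1$ in
Propositions \ref{boundary} and \ref{interior} cancel exactly. For $\MF$ the
renormalized volume is zero, and the product \eqref{F} is the positive number
$Z(n,\chi)$. What remains is \eqref{goal}, and Theorem \ref{main} is proved.
\qed

\begin{remark}\label{monomial}
For a Schottky group and the basis $\xi$ of Proposition \ref{schottky}, Theorem
\ref{main} and \eqref{any-basis} give
\[
\frac{{\det}'\Delta_{n}}{\det N_{n}(\xi)}
=c_{n}^{g-1}\exp\Bigl\{\frac{6n^{2}-6n+1}{3\pi}V\Bigr\}\,|P\,F(n)|^{2},
\]
which is Theorem \ref{MT-thm}. In the October 2004 version of \cite{MT}, the
factor $P$ is printed without the nowhere vanishing monomial
$q_{1}^{-n(n-1)/2}q_{2}^{1-n}$. The difference appears to come from Step 1 of the
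computation of $\del\log F(n)$ there, where $\widehat{T}_{n}$ is written as a sum
over $\gamma\neq1$. With $f=z^{n-1}(z-1)$, the identity element also contributes
\[
-\frac{1}{\pi}\Bigl(\frac{f''}{2f}+(n-1)\Bigl(\frac{f'}{f}\Bigr)'\Bigr).
\]
The double poles of this function at $0$ and $1$ have the coefficients
$\frac{1}{\pi}\cdot\frac{n(n-1)}{2}$ and $\frac{1}{\pi}(n-1)$, matching the two
exponents.
\end{remark}

\end{document}
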